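# A direct proof of the classification of tensor t-structures on coherent complexes over an algebraic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Noetherian algebraic space with a dualizing complex. Lank proved that tensor t-structures on $D^b_{\mathrm{coh}}(X)$ correspond to Thomason filtrations satisfying the weak Cousin condition. We give a short proof from a depth formula, local duality and Noetherian induction. It uses no earlier classification or existence theorem for such t-structures, even in the affine case. The same argument allows supports in any specialization-closed subset.

## 1. Introduction

### The theorem

Let $X$ be a Noetherian algebraic space, and let $Y\subseteq |X|$ be closed under specialization. Let $\mathcal D\subseteq D^b_{\mathrm{coh}}(X)$ be the full subcategory of complexes whose cohomology is supported in $Y$. The main case is $Y=|X|$.

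We write a *t-structure* on $\mathcal D$ as a pair $(\mathcal A,\mathcal B)$ of strictly full subcategories such that
$$\mathcal A[1]\subseteq\mathcal A,\qquad \mathcal B[-1]\subseteq\mathcal B,\qquad \operatorname{Hom}(\mathcal A,\mathcal B)=0,\qquad \mathcal D=\mathcal A*\mathcal B .$$
Here $\mathcal A*\mathcal B$ consists of the objects $F$ that fit in a distinguished triangle $A\to F\to B\to A[1]$ with $A\in\mathcal A$ and $B\in\mathcal B$. The *aisle* $\mathcal A$ equals ${}^\perp\mathcal B$, and $\mathcal B=\mathcal A^\perp$.

The t-structure is *tensor* if $P\otimes^{\mathbf L}\mathcal A\subseteq\mathcal A$ for every perfect complex $P\in D^{\le0}(X)$. Section 6 checks that this agrees with the definition in [L].

A *Thomason filtration* of $Y$ is a decreasing sequence $(\phi(n))_{n\in\mathbb Z}$ of specialization-closed subsets of $Y$. A specialization $x\rightsquigarrow y$ is *immediate* if $x\ne y$ and no third point lies between them. The filtration is *weak Cousin* if, for all $n$ and all immediate specializations $x\rightsquigarrow y$ in $Y$,
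$$y\in\phi(n+1)\ \Longrightarrow\ x\in\phi(n).$$

Choose a geometric point over each $x\in|X|$. Write $(\mathcal O_x,\mathfrak m_x)$ for the étale local ring there, $F_x$ for the stalk of a complex $F$, and $H^i_x(F)=H^i_{\mathfrak m_x}(F_x)$ for its local cohomology. Put
$$\begin{aligned}
\mathcal A_\phi&=\{E\in\mathcal D:\ \mathcal H^i(E)_x=0\text{ whenever }x\notin\phi(i)\},\\
\mathcal B_\phi&=\{F\in\mathcal D:\ H^i_x(F)=0\text{ whenever }x\in\phi(i)\}.
\end{aligned}$$

**Theorem.**

1. *Every tensor t-structure on $\mathcal D$ equals $(\mathcal A_\phi,\mathcal B_\phi)$ for a unique Thomason filtration $\phi$ of $Y$.*
2. *This filtration is weak Cousin.*
3. *If $X$ has a dualizing complex, then $(\mathcal A_\phi,\mathcal B_\phi)$ is a tensor t-structure for every weak Cousin filtration $\phi$ of $Y$.*

*Hence, if $X$ has a dualizing complex, $\phi\mapsto\mathcal A_\phi$ is a bijection from the weak Cousin Thomason filtrations of $Y$ onto the tensor aisles of $\mathcal D$.*

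### Previous results

These t-structures are the perverse coherent t-structures of Deligne and Bezrukavnikov [B], Gabber [G] and Kashiwara [K]. Arinkin and Bezrukavnikov [AB, Theorem 3.10] constructed them, for integer-valued perversities, on Noetherian stacks with affine diagonal and a dualizing complex.

The classification problem was studied by Stanley [St]. Alonso Tarrío, Jeremías López and Saorín solved it for rings with a dualizing complex [AJS, Theorem 6.9]. Takahashi [T] extended this to CM-excellent rings of finite dimension. Clark, Lank, Manali Rahul and Parker [CLMP] treated the corresponding schemes, with supports in a closed subset; see also Sahoo [Sa].

For algebraic spaces and $Y=|X|$, the bijection is the main theorem of Lank [L, Theorem 1.2]. That is the only earlier proof in this generality known to me. It uses:

- the Hrbek–Lank–Pizzirani classification of compactly generated tensor t-structures on $D_{\mathrm{qc}}(X)$;
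- the affine theory, including [AJS] and [T];
- t-exactness of étale pullback, via an induction over elementary distinguished squares;
- density of étale pullback on $D^b_{\mathrm{coh}}$, via Zariski's Main Theorem and a Verdier localization theorem;
- compact generation of the tensor aisles generated by bounded coherent complexes.

### What is new

The proof below uses none of these five ingredients, nor the existence theorems in [B, G, K, AB]. Its inputs are the general facts listed in Section 2.

The main simplification is to build truncations by taking finitely many cones of maps
$$\tau^{\le d}R\mathcal Hom(\mathcal O_X/\mathcal I^n,F)\longrightarrow F,$$
where $\tau^{\le d}$ is the standard truncation. These are maps of bounded coherent complexes defined on all of $X$. So nothing has to be descended from a cover or extended from an open subspace.

The statement is also stronger than that of [L]. Parts (1) and (2) need no dualizing complex, and supports are allowed. Supports are noted in [L, Remark 1.6] as an obstacle for the method used there.

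Several ideas are borrowed. Lemma 1 is a known depth formula (see [FI]), which we reprove. Testing the tensor condition with internal Hom appears in [HHL, §1.4]. Proving necessity by a failure of finite generation in dimension one goes back to [St, AJS]. Noetherian induction combined with duality is the strategy of [B, AB]. Lemma 4(b) adapts the argument for Grothendieck's finiteness theorem [SGA2, VIII].

## 2. Standard facts

A *generic point* of a closed set means the generic point of one of its irreducible components. We write $Z_x$ for the closure of $\{x\}$ with its reduced structure.

**(F1) Points.** The space $|X|$ is Noetherian and sober, and the rings $\mathcal O_x$ are Noetherian. If $M$ is coherent and $x\in\operatorname{Supp}M$, then $\dim M_x$ is the greatest length of a chain of proper specializations in $\operatorname{Supp}M$ ending at $x$. This holds because generalizations lift along $\operatorname{Spec}\mathcal O_x\to|X|$, and the fibres of this map contain no proper specializations [SP, Tags 04KF, 03K2, 0H1Q]. In particular, $M_x$ has finite length if and only if $\operatorname{Supp}M$ contains no proper generalization of $x$.

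**(F2) Internal Hom.** For $E,F\in D^b_{\mathrm{coh}}(X)$, the complex $R\mathcal Hom(E,F)$ lies in $D^+_{\mathrm{coh}}(X)$ and has stalks $R\operatorname{Hom}_{\mathcal O_x}(E_x,F_x)$. To see this, resolve $E$ by finite free modules on an affine chart; compare [SP, Tag 0A8A].

**(F3) Enough perfect complexes.** Every coherent sheaf is isomorphic to $\mathcal H^0(P)$ for some perfect $P\in D^{\le0}(X)$. This is a special case of Lipman–Neeman approximation, in its form for algebraic spaces [SP, Tag 08HH].

**(F4) Local duality.** Let $\omega$ be a dualizing complex on $X$. For $F\in D^b_{\mathrm{coh}}(X)$, the dual $F^\vee=R\mathcal Hom(F,\omega)$ lies in $D^b_{\mathrm{coh}}(X)$. Let $c(x)$ be the integer for which $\omega_x[c(x)]$ is a normalized dualizing complex over $\mathcal O_x$. Then $c$ increases strictly under proper specialization, and by exactly $1$ under immediate specialization [SP, Tag 0E53]. By [H, V.6.2],
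$$H^{c(x)-j}_x(F)\ \text{ is the Matlis dual of }\ \mathcal H^j(F^\vee)_x .$$

We also use the elementary properties of local cohomology over a Noetherian local ring $(R,\mathfrak m)$. The functor $R\Gamma_{\mathfrak m}$ is the tensor product with the extended Čech complex on generators of $\mathfrak m$, which is a bounded complex of flat modules. Thus a bounded complex has only finitely many nonzero local cohomology modules, and they are $\mathfrak m$-power torsion. If $K\in D^{\ge m}(R)$, then $R\Gamma_{\mathfrak m}K\in D^{\ge m}(R)$ and $H^m_{\mathfrak m}(K)=\Gamma_{\mathfrak m}H^m(K)$. If in addition every $H^i(K)$ has finite length, then $R\Gamma_{\mathfrak m}K=K$.

## 3. Orthogonality

For a complex $K$ over a Noetherian local ring $(R,\mathfrak m)$, put
$$\sup K=\sup\{i:H^i(K)\ne0\},\qquad \operatorname{depth}K=\inf\{i:H^i_{\mathfrak m}(K)\neq0\},$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

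**Lemma 1.** *Let $E,F\in D^b(R)$ have finitely generated cohomology. Put $s=\sup E$ and $d=\operatorname{depth}F$. Then $\operatorname{depth}R\operatorname{Hom}(E,F)=d-s$. If $s$ and $d$ are finite, there is a natural isomorphism*
$$H^{d-s}_{\mathfrak m}\big(R\operatorname{Hom}(E,F)\big)\cong\operatorname{Hom}\big(H^s(E),H^d_{\mathfrak m}(F)\big).$$

*Proof.* Represent $E$ by a bounded above complex of finite free modules, and $F$ by a bounded complex. Tensoring with the Čech complex then commutes with $\operatorname{Hom}(E,-)$, so
$$R\Gamma_{\mathfrak m}R\operatorname{Hom}(E,F)\cong R\operatorname{Hom}(E,R\Gamma_{\mathfrak m}F).$$
If $s$ or $d$ is infinite, this is zero, as claimed.

Otherwise $E\in D^{\le s}$ and $R\Gamma_{\mathfrak m}F\in D^{\ge d}$. So the right side lies in $D^{\ge d-s}$, and its cohomology in degree $d-s$ is $\operatorname{Hom}(H^s(E),H^d_{\mathfrak m}(F))$. This module is nonzero: $H^s(E)$ surjects onto $R/\mathfrak m$ by Nakayama's lemma, and $R/\mathfrak m$ embeds in the nonzero $\mathfrak m$-power torsion module $H^d_{\mathfrak m}(F)$. ∎

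**Lemma 2.** *For $E,F\in D^b_{\mathrm{coh}}(X)$,*
$$R\mathcal Hom(E,F)\in D^{>0}(X)\iff \sup E_x<\operatorname{depth}F_x\ \text{ for all }x\in|X| .$$

*Proof.* Put $K=R\mathcal Hom(E,F)$. By (F2) and Lemma 1, the right side says that $\operatorname{depth}K_x>0$ for all $x$. This holds if $K\in D^{>0}$.

If $K\notin D^{>0}$, its lowest nonzero cohomology sheaf $\mathcal H^m(K)$ has $m\le0$. Let $x$ be a generic point of the support of this sheaf. Then $\mathcal H^m(K)_x$ is nonzero of finite length, so $H^m_x(K)\ne0$ and $\operatorname{depth}K_x\le0$. ∎

Now let $\phi$ be any Thomason filtration, and let $A\in\mathcal A_\phi$ and $B\in\mathcal B_\phi$. If $A_x\neq0$, then $x\in\phi(i)$ for every $i\le\sup A_x$, so $\operatorname{depth}B_x>\sup A_x$. Lemma 2 gives
$$R\mathcal Hom(A,B)\in D^{>0}(X),\qquad\text{and hence}\qquad\operatorname{Hom}(A,B)=0.\tag{3.1}$$

## 4. From t-structures to filtrations

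Let $(\mathcal A,\mathcal B)$ be a tensor t-structure on $\mathcal D$.

**Proof of part (1).** Let $A\in\mathcal A$ and $B\in\mathcal B$. We claim that $K=R\mathcal Hom(A,B)$ lies in $D^{>0}$. If not, its lowest nonzero cohomology sheaf is in a degree $m\le0$. By (F3) there is a perfect $P\in D^{\le m}$ with $\mathcal H^m(P)\cong\mathcal H^m(K)$. The composite
$$P\to\mathcal H^m(K)[-m]\to K$$
is nonzero on $\mathcal H^m$. By adjunction it gives a nonzero map $P\otimes^{\mathbf L}A\to B$. This is impossible, since $P\otimes^{\mathbf L}A\in\mathcal A$. The claim follows.

Define
$$\phi(i)=\bigcup_{A\in\mathcal A}\operatorname{Supp}\mathcal H^i(A).$$
This is a Thomason filtration of $Y$ because $\mathcal A[1]\subseteq\mathcal A$. Clearly $\mathcal A\subseteq\mathcal A_\phi$.

If $x\in\phi(i)$, some $A\in\mathcal A$ has $\sup A_x\ge i$. By the claim and Lemma 2, every $B\in\mathcal B$ then has $\operatorname{depth}B_x>i$. Thus $\mathcal B\subseteq\mathcal B_\phi$. Now (3.1) gives the reverse inclusions:
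$$\mathcal A_\phi\subseteq{}^\perp\mathcal B=\mathcal A,\qquad \mathcal B_\phi\subseteq\mathcal A^\perp=\mathcal B .$$

Finally, $\mathcal A_\phi$ determines $\phi$, since $x\in\phi(i)$ if and only if $\mathcal O_{Z_x}[-i]\in\mathcal A_\phi$. ∎

**Proof of part (2).** Suppose that $x\rightsquigarrow y$ is an immediate specialization in $Y$ with $y\in\phi(n+1)$ and $x\notin\phi(n)$. Put $E=\mathcal O_{Z_x}[-n]\in\mathcal D$, and take a distinguished triangle
$$A\to E\to B\to A[1],\qquad A\in\mathcal A_\phi,\quad B\in\mathcal B_\phi .$$

Let $z$ be a proper generalization of $y$. The map $A_z\to E_z$ is zero. Indeed, if $z\ne x$, then $z\notin Z_x$ by immediacy, so $E_z=0$. If $z=x$, then $A_z\in D^{<n}$ while $E_z\in D^{\ge n}$.

So the identity of $A_z$ factors through $B_z[-1]$. But $\operatorname{Hom}(A_z,B_z[-1])=0$ by (3.1) and (F2). Hence $A_z=0$. As this holds for every such $z$, (F1) shows that $A_y$ has finite length cohomology.

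Since $y\in\phi(n+1)\subseteq\phi(n)$, we have $H^n_y(B)=H^{n+1}_y(B)=0$. Let $R$ be the stalk of $\mathcal O_{Z_x}$ at $y$, and $\mathfrak m$ its maximal ideal. Then
$$H^1_{\mathfrak m}(R)=H^{n+1}_y(E)\cong H^{n+1}_y(A)=H^{n+1}(A_y)$$
has finite length.

However, $\dim R=1$ by (F1), so $H^1_{\mathfrak m}(R)=\operatorname{coker}(R\to R[1/t])$ for a parameter $t$. This cokernel is nonzero, because $t\in\mathfrak m$ is not nilpotent. Multiplication by $t$ on it is surjective. By Nakayama's lemma it is not finitely generated, a contradiction. ∎

## 5. From filtrations to t-structures

The first lemma removes the lowest local cohomology module at a point, provided that module has finite length.

**Lemma 3.** *Let $F\in D^b_{\mathrm{coh}}(X)$ and $x\in|X|$. Suppose that $d=\operatorname{depth}F_x$ is finite and that $H^d_x(F)$ has finite length. Then there is a distinguished triangle $A\to F\to F'\to A[1]$ in $D^b_{\mathrm{coh}}(X)$ such that $A\in D^{\le d}$, the cohomology of $A$ is supported in $Z_x$, and*
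$$H^i_x(F')=0\ \text{ for } i\le d,\qquad H^i_x(F')\cong H^i_x(F)\ \text{ for } i>d .$$

*Proof.* Let $\mathcal I$ be the ideal of $Z_x$. Choose $n\ge1$ such that $\mathcal I_x^n$ kills $H^d_x(F)$. The surjection $\mathcal O_X\to\mathcal O_X/\mathcal I^n$ induces a map
$$K=R\mathcal Hom(\mathcal O_X/\mathcal I^n,F)\longrightarrow F .$$
The complex $K$ is bounded below, with coherent cohomology supported in $Z_x$. So each $\mathcal H^i(K)_x$ has finite length and equals $H^i_x(K)$. By Lemma 1 this module vanishes for $i<d$. For $i=d$, its map to $H^d_x(F)$ is the inclusion
$$\operatorname{Hom}\big(\mathcal O_x/\mathcal I^n_x,\,H^d_x(F)\big)\subseteq H^d_x(F),$$
which is an equality by the choice of $n$.

Let $A=\tau^{\le d}K$, and let $F'$ be the cone of $A\to F$. The only nonzero local cohomology of $A$ at $x$ is $H^d_x(A)$, and it maps isomorphically onto $H^d_x(F)$. The long exact sequence gives the result. ∎

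For the rest of this section, $X$ has a dualizing complex and $\phi$ is weak Cousin. Call a point $x$ *bad* for $F\in\mathcal D$ if $H^i_x(F)\ne0$ for some $i$ with $x\in\phi(i)$. Thus $F\in\mathcal B_\phi$ exactly when $F$ has no bad points.

**Lemma 4.** *Let $F\in\mathcal D$.*

*(a) There are finitely many bad points $x_1,\dots,x_r$ such that every bad point lies in $Z_{x_1}\cup\dots\cup Z_{x_r}$.*

*(b) If no proper generalization of $x$ is bad, then $H^i_x(F)$ has finite length whenever $x\in\phi(i)$.*

*Proof.* For every specialization $z\rightsquigarrow x$ in $Y$ and every $j\in\mathbb Z$,
$$x\in\phi(c(x)-j)\ \Longrightarrow\ z\in\phi(c(z)-j).\tag{5.1}$$
For an immediate specialization this is the weak Cousin condition, since $c(x)=c(z)+1$. In general, chains from $z$ to $x$ have length at most $c(x)-c(z)$, and a longest one consists of immediate specializations in $Y$.

Put
$$S_j=\operatorname{Supp}\mathcal H^j(F^\vee),\qquad T_j=\{x\in S_j:\ x\in\phi(c(x)-j)\}.$$
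The sets $S_j$ are closed, lie in $\operatorname{Supp}F\subseteq Y$, and are empty for all but finitely many $j$. By local duality (F4), the set of bad points is $\bigcup_jT_j$. By (5.1), $T_j$ is closed under generalization inside $S_j$.

(a) Every point of $T_j$ is a specialization of a generic point of $S_j$, and that generic point then lies in $T_j$. There are finitely many such generic points in total.

(b) Put $j=c(x)-i$. By (5.1), a proper generalization of $x$ lying in $S_j$ would lie in $T_j$, and so would be bad. Hence there is none, and $\mathcal H^j(F^\vee)_x$ has finite length by (F1). So does its Matlis dual $H^i_x(F)$. ∎

**Proof of part (3).** The definitions give $\mathcal A_\phi[1]\subseteq\mathcal A_\phi$ and $\mathcal B_\phi[-1]\subseteq\mathcal B_\phi$, and show that $\mathcal A_\phi$ is closed under extensions. Orthogonality is (3.1). The tensor condition holds because
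$$\sup\,(G\otimes^{\mathbf L}A)_x\le\sup A_x\qquad\text{for all }G\in D^{\le0}(X).\tag{5.2}$$

It remains to prove that $\mathcal D=\mathcal A_\phi*\mathcal B_\phi$. This is the case $W=|X|$ of the following statement, which we prove by Noetherian induction on the closed set $W\subseteq|X|$:

> If all bad points of $F\in\mathcal D$ lie in $W$, then $F\in\mathcal A_\phi*\mathcal B_\phi$.

If $W$ is empty, then $F\in\mathcal B_\phi$. Otherwise fix a generic point $x$ of $W$. We use a second induction, on the finite number $\nu(F)$ of integers $i$ with $H^i_x(F)\ne0$. No proper generalization of $x$ lies in $W$, so none is bad.

*Suppose $x$ is not bad for $F$.* This includes the case $\nu(F)=0$. None of the points $x_k$ of Lemma 4(a) is equal to $x$ or specializes to $x$. So $Z_{x_1}\cup\dots\cup Z_{x_r}$ is a proper closed subset of $W$ containing all bad points, and the Noetherian induction hypothesis applies.

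*Suppose $x$ is bad for $F$.* Then $d=\operatorname{depth}F_x$ is finite, and $x\in\phi(d)$ because $\phi$ is decreasing. By Lemma 4(b), $H^d_x(F)$ has finite length. Take the triangle $A\to F\to F'\to A[1]$ of Lemma 3.

Since $A\in D^{\le d}$ is supported in $Z_x\subseteq\phi(d)$, we have $A\in\mathcal A_\phi$ and $F'\in\mathcal D$. The map $F\to F'$ is an isomorphism outside $Z_x\subseteq W$, so all bad points of $F'$ lie in $W$. Also $\nu(F')=\nu(F)-1$. By the second induction, $F'\in\mathcal A_\phi*\mathcal B_\phi$. The octahedral axiom now gives
$$F\in\mathcal A_\phi*(\mathcal A_\phi*\mathcal B_\phi)=(\mathcal A_\phi*\mathcal A_\phi)*\mathcal B_\phi=\mathcal A_\phi*\mathcal B_\phi .$$
This completes the proof of the theorem. ∎

## 6. Agreement with Lank's formulation

**The tensor condition.** In [L] an aisle is called tensor if $D^{\le0}_{\mathrm{coh}}(X)\otimes^{\mathbf L}\mathcal A\subseteq\mathcal A$. Such products can be unbounded, so this is read as a condition on those products that are bounded. It implies our condition, which involves only perfect complexes. Conversely, an aisle satisfying our condition is some $\mathcal A_\phi$ by part (1), and so satisfies Lank's condition by (5.2). Thus the case $Y=|X|$ of our theorem contains [L, Theorem 1.2] in full.

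**The bijection.** In [L], the filtration attached to $\mathcal A$ is read off from perfect generators of the cocomplete tensor preaisle that $\mathcal A$ generates in $D_{\mathrm{qc}}(X)$. For any Thomason filtration $\psi$, the conditions $\operatorname{Supp}\mathcal H^i(E)\subseteq\psi(i)$ define a cocomplete tensor preaisle. So they hold for those perfect generators if and only if they hold for $\mathcal A$. Taking the smallest such $\psi$ shows that Lank's filtration is our $\phi$.
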